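\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,mathtools,mathrsfs}
\usepackage[shortlabels]{enumitem}

\newcommand{\s}[1]{\textup{\textsf{#1}}}
\newcommand{\Q}{\mathbb Q}
\newcommand{\B}{\mathbb B}
\newcommand{\F}{\mathscr F}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\bv}[1]{[\![#1]\!]}
\newcommand{\res}{\mathbin{\upharpoonright}}
\DeclareMathOperator{\fix}{fix}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\newtheorem{obs}[thm]{Observation}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{claim}{Claim}
\renewcommand{\theclaim}{\Alph{claim}}
\newenvironment{claimproof}{\begin{proof}[Proof of claim]}{\end{proof}}

\title{Rigid Relations and the\\Boolean Prime Ideal Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

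\begin{document}
\maketitle

We study how much choice is needed to put a rigid structure on an arbitrary set. Answering a question of Hamkins and Palumbo, we show that the Boolean Prime Ideal Theorem does not imply the Rigid Relation Principle \s{RR}, even in the presence of Dependent Choice. We also prove that \s{RR} follows from the Kinna--Wagner Principle, and that its analogues in higher arities form a strict hierarchy.

\section{Introduction}

\subsection{Background and motivation}

A well-order has no non-trivial automorphism, so under the Axiom of Choice every set carries a rigid binary relation. By a theorem of Vop\v{e}nka, Pultr and Hedrl\'in \cite{vph}, it even carries one with no non-trivial endomorphism. Hamkins and Palumbo \cite{hp} isolated the first of these statements as the \emph{Rigid Relation Principle} \s{RR}, and showed that it is not provable in \s{ZF}. They also proved that it holds for subsets of $\mathbb R\times\gamma$, for $\gamma$ an ordinal, and deduced that it is true in the basic Cohen model. That model satisfies the Boolean Prime Ideal Theorem \s{BPI} \cite{hl}, and hence the Ordering Principle \s{O}. At the end of \cite{hp} they leave open the problems of separating \s{RR} from \s{O} and from \s{BPI}, and propose to study the versions of \s{RR} for relations of higher arity and for structures in finite or countable languages. The strength of \s{RR} was examined further by Howard and Tachtsis \cite{ht}.

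Recently, ChatGPT and Ju \cite{ju} showed that neither of \s{O} and \s{RR} implies the other. It follows that \s{RR} does not imply \s{BPI}, which leaves the question of whether \s{BPI} implies \s{RR}. In Section \ref{bpi:section} we show that it does not. In fact \s{BPI}, together with any prescribed amount of Dependent Choice, is consistent with the existence of a set which carries no rigid structure in any well-orderable language. The elements of this set are countable sets of reals. In Section \ref{existence:section} we show that they could not have been sets of ordinals, and then turn to the question of arity: for every $n$, it is consistent that every set carries a rigid $(n+1)$-ary relation while some set carries no rigid $n$-ary relation. Countable languages are separated from finite ones in the same way. All consistency statements are relative to \s{ZF}.

\subsection{Rigid structures and choice principles}

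By a \emph{structure} on a set $X$ we mean a sequence $\langle R_\xi:\xi<\lambda\rangle$ of finitary relations on $X$, where $\lambda$ is an ordinal. We identify it with the corresponding subset of $\lambda\times X^{<\omega}$. It is \emph{rigid} if the identity is the only permutation of $X$ which maps each $R_\xi$ onto itself.\footnote{Rigidity is not absolute: a structure is rigid in a model $N$ when it has no non-trivial automorphism belonging to $N$.}

\begin{defn}
For $n\ge1$, \s{RR}$_n$ states that every set carries a rigid $n$-ary relation. \s{RR}$_{<\omega}$ and \s{RR}$_\omega$ state that every set carries a rigid structure with finitely many, respectively countably many, relations.
\end{defn}

Thus \s{RR} is \s{RR}$_2$, and by adding dummy variables we see that
\[\s{RR}_2\implies\s{RR}_3\implies\dots\implies\s{RR}_{<\omega}\implies\s{RR}_\omega.\]

\s{BPI} states that every non-trivial Boolean algebra has a homomorphism onto $2$, and \s{O} states that every set has a linear ordering. For $\lambda$ an infinite cardinal, \s{DC}$_\lambda$ states that if $R\subseteq X^{<\lambda}\times X$ and for each $t\in X^{<\lambda}$ there is some $x$ with $t\mathrel{R}x$, then there is $f:\lambda\to X$ with $(f\res\xi)\mathrel{R}f(\xi)$ for all $\xi<\lambda$. We write \s{DC}$_{<\kappa}$ if this holds for all $\lambda<\kappa$, and \s{DC} for \s{DC}$_\omega$.

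\subsection{Symmetric extensions}

Throughout, the ground model $V$ satisfies \s{ZFC}. Let a group $G$ act by automorphisms on a forcing $\mathbb P$, and let $\F$ be a normal filter of subgroups of $G$. Names are sets of pairs $(p,\sigma)$, and $G$ acts on them by $g\tau=\{(gp,g\sigma):(p,\sigma)\in\tau\}$. We have $p\Vdash\varphi(\tau)$ iff $gp\Vdash\varphi(g\tau)$. A name belongs to $\HS$ if its stabiliser is in $\F$ and all names occurring in it belong to $\HS$. If $U\subseteq\mathbb P$ is generic over $V$, then the \emph{symmetric extension} $N=\{\tau^U:\tau\in\HS\}$ is a transitive model of \s{ZF} with $V\subseteq N\subseteq V[U]$; see \cite[Chapter 5]{jech}.

The forcing relation and Boolean values always refer to truth in $V[U]$. We write $\{\tau_j:j\in J\}^\bullet$ and $\langle\tau_j:j\in J\rangle^\bullet$ for the canonical names of the set and the sequence of the $\tau_j^U$. These operations commute with the action of $G$.

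\begin{obs}\label{definable:obs}
Let $H\in\F$. Suppose that the set $x\subseteq N$ is definable in $V[U]$ from parameters which have names fixed by $H$. Then $x$ has a name in $\HS$ fixed by $H$.
\end{obs}
\begin{proof}
Let $x$ be the unique $y$ satisfying $\varphi(y,\bar\tau^U)$, with $\bar\tau$ fixed by $H$. For $\rho$ sufficiently large, the set of all $(p,\sigma)$ such that $\sigma\in\HS$ has name rank below $\rho$ and $p\Vdash\exists y\,(\varphi(y,\bar\tau)\wedge\sigma\in y)$ is such a name.
\end{proof}

\section{Consistency with the Prime Ideal Theorem}\label{bpi:section}

The closest earlier result is the following.

\begin{fact}\label{ju:fact}
\textnormal{(\cite[Theorem 2 and Lemma 7]{ju})} It is consistent with \s{ZF + O} that some set carries no rigid structure.
\end{fact}

The set in question is a sum of $\omega$ copies of $\Q$, each of which is countable in the model, and any structure on it is invariant under the order-automorphisms of almost every copy. The sequence of copies has no choice function, so Countable Choice fails. Our set is also a sum of countable copies of $\Q$, but the forcing and the reason for the invariance are different.

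\begin{thm}\label{main:thm}
Let $\kappa$ be a regular uncountable cardinal. There is a symmetric extension, by a ccc forcing, which satisfies \s{ZF + BPI + DC}$_{<\kappa}$ and in which there is a linear order $\langle L,<\rangle$ with the following properties:
\begin{enumerate}
\item the elements of $L$ are pairwise disjoint countable sets of reals;
\item for every structure on $L$ there is a convex set $J\subseteq L$ isomorphic to $\Q$ such that every order-automorphism of $J$, extended by the identity on $L\setminus J$, is an automorphism of the structure.
\end{enumerate}
In particular, \s{ZF + BPI + DC} does not prove \s{RR}, or even \s{RR}$_\omega$.
\end{thm}

We force with the clopen algebra of the universal minimal flow of a discrete group. We first show that this yields \s{BPI} whichever group and filter are used, and then choose them so that minimality and Ramsey's theorem give the required automorphisms.\footnote{A connection between \s{BPI} and topological dynamics was found by Blass \cite{blass} in the setting of permutation models. For other constructions of models of \s{BPI + DC} without Choice, see Pincus \cite{pincus} and Zapletal \cite{zapletal}.} The next lemma is an algebraic form of the classical fact, from the theory of Ellis \cite{ellis}, that the universal minimal flow of $G$ is a retract of $\beta G$. We let $G$ act on $\mathcal P(G)$ by left translation.

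\begin{lemma}\label{algebra:lemma}
\s{(ZFC)} For every group $G$ there are a $G$-invariant Boolean subalgebra $\B$ of $\mathcal P(G)$ and a Boolean homomorphism $r:\mathcal P(G)\to\B$ such that:
\begin{enumerate}
\item $r(b)=b$ for $b\in\B$, and $r(gS)=g\,r(S)$ for $g\in G$ and $S\subseteq G$;
\item $\B$ is a complete Boolean algebra;
\item for every non-empty $b\in\B$ there is a finite $F\subseteq G$ with $Fb=G$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $p$ in the space $\beta G$ of ultrafilters on $G$, set
\[r_p(S)\coloneqq\{g\in G:g^{-1}S\in p\}.\]
This is a Boolean endomorphism of $\mathcal P(G)$ which commutes with left translations. The usual product on $\beta G$ is given by $pq=\{S:r_q(S)\in p\}$, so $r_{pq}=r_p\circ r_q$. It makes $\beta G$ a compact right topological semigroup, and every such semigroup has a minimal left ideal containing an idempotent \cite[Chapters 2 and 4]{hs}. Let $u$ be such an idempotent, let $r\coloneqq r_u$, and let $\B$ be the range of $r$.

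Condition 1 holds as $r\circ r=r$. It follows that $r(\bigcup_jb_j)$ is the least upper bound in $\B$ of any family of elements $b_j\in\B$, which gives condition 2. For condition 3, suppose that $b\in\B$ and that no finitely many translates of $b$ cover $G$. Then some $p\in\beta G$ contains no translate of $b$, so $r_p(b)=\emptyset$. As $u$ lies in a minimal left ideal, $u=qpu$ for some $q$. Hence $b=r_u(b)=r_q(r_p(r_u(b)))=r_q(r_p(b))=\emptyset$.
\end{proof}

We refer to condition 3 as \emph{minimality}. Note that the finite Boolean operations of $\B$ are the set-theoretic ones, although infinite joins need not be unions.

\begin{lemma}\label{bpi:lemma}
Let $G$ and $\B$ be as in Lemma \ref{algebra:lemma}, and let $\F$ be any normal filter of subgroups of $G$. Then every symmetric extension given by $\B\setminus\{\emptyset\}$, $G$ and $\F$ satisfies \s{BPI}.
\end{lemma}
\begin{proof}
Let $N\subseteq V[U]$ be such an extension and let $C\in N$ be a non-trivial Boolean algebra. Let $M\in N$ be the set of finite partial functions from $C$ to $2$ which extend to a homomorphism on the subalgebra generated by their domain. Then:
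\begin{enumerate}
\item[$(*)$] $M$ is a set of finite partial functions from $C$ to $2$, it is closed under subsets, and every finite subset of $C$ is the domain of a member of $M$.
\end{enumerate}
It suffices to find $f:C\to2$ in $N$ all of whose finite subsets belong to $M$.

Take names $\dot C,\dot M\in\HS$ for the underlying set of $C$ and for $M$, and let $H\in\F$ fix both. Let $b_0\in U$ be the Boolean value of $(*)$. As $b_0$ is fixed by $H$, it is a union of right cosets $Hg$. Let $D$ be the set of names occurring in $\dot C$, on which $H$ acts. For a partial function $\chi$ from $D$ to $2$ and $h\in H$, define $h\chi$ by $(h\chi)(h\sigma)=\chi(\sigma)$. For a finite partial function $t$ from $D$ to $2$, let $\dot t$ be the canonical name for $\{(\sigma^U,t(\sigma)):\sigma\in\dom t\}$, and set
\[\beta(t)\coloneqq b_0\cap\bv{\dot t\cap(\dot C\times2)\in\dot M}.\]
Then $h\beta(t)=\beta(ht)$ for $h\in H$. By $(*)$, we have $\beta(t')\subseteq\beta(t)$ whenever $t\subseteq t'$. Also by $(*)$, for each finite $E\subseteq D$ the element $b_0$ is the join of the finitely many $\beta(t)$ with $\dom t=E$, and so it is their union.

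For $g\in b_0$, say that $\chi:D\to2$ is \emph{good for $g$} if $g\in\beta(\chi\res E)$ for every finite $E\subseteq D$. By the previous paragraph and the compactness of $2^D$ in $V$, such a $\chi$ exists for every $g\in b_0$. Moreover, if $\chi$ is good for $g$ and $h\in H$, then $h\chi$ is good for $hg$. Working in $V$, choose one point $g$ from each right coset contained in $b_0$, choose $\chi_g$ good for $g$, and put $\chi_{hg}\coloneqq h\chi_g$ for $h\in H$. Now for \emph{all} $g\in b_0$ and $h\in H$, the function $\chi_g$ is good for $g$ and $\chi_{hg}=h\chi_g$. The sets
\[S_\sigma\coloneqq\{g\in b_0:\chi_g(\sigma)=1\}\qquad(\sigma\in D)\]
therefore satisfy $hS_\sigma=S_{h\sigma}$. Since $r$ commutes with translations, the name
\[\dot Y\coloneqq\{(r(S_\sigma),\sigma):\sigma\in D,\ r(S_\sigma)\neq\emptyset\}\]
is fixed by $H$, and so belongs to $\HS$.

In $V[U]$, define $\chi:D\to2$ by $\chi(\sigma)=1$ iff $r(S_\sigma)\in U$. Let $E\subseteq D$ be finite and let $t=\chi\res E$. Writing $S^1=S$ and $S^0=G\setminus S$, we have
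\[b_0\cap\bigcap_{\sigma\in E}S_\sigma^{t(\sigma)}=\{g\in b_0:\chi_g\res E=t\}\subseteq\beta(t).\]
The homomorphism $r$ fixes $b_0$ and $\beta(t)$, so applying it gives
\[b_0\cap\bigcap_{\sigma\in E}r(S_\sigma)^{t(\sigma)}\subseteq\beta(t).\]
The left-hand side is in $U$, and hence so is $\beta(t)$. This shows that every finite subset of
\[f\coloneqq\{(\sigma^U,\chi(\sigma)):\sigma\in D,\ \sigma^U\in C\}\]
belongs to $M$. In particular $f$ is a function, with domain $C$. Finally, $f^{-1}(1)=\dot Y^U\cap C$, so $f\in N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main:thm}]
Fix a countable group $\Gamma$ of order-automorphisms of $\Q$ such that every order-preserving bijection between finite subsets of $\Q$ extends to an element of $\Gamma$; one exists as there are only countably many such bijections. Let $G$ be the group of functions $g:\kappa\to\Gamma$ with $g(i)=1$ for all but finitely many $i$. For $i<\kappa$, write $\Gamma_i\le G$ for the copy of $\Gamma$ at coordinate $i$, which we let act on $\Q$ through that coordinate, and set
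\[G_i\coloneqq\{g\in G:g(j)=1\text{ for all }j<i\}.\]
The $G_i$ form a decreasing sequence of normal subgroups, so they generate a normal filter $\F$. Take $\B$ and $r$ from Lemma \ref{algebra:lemma}, and let $N\subseteq V[U]$ be the resulting symmetric extension. By Lemma \ref{bpi:lemma}, $N\models\s{BPI}$.

\begin{claim}\label{ccc:claim}
$\B$ has the countable chain condition.\footnote{For countable groups, the algebras of minimal flows were studied by Balcar and B\l aszczyk \cite{bb}.}
\end{claim}
\begin{claimproof}
Suppose that $b_\xi\in\B$, for $\xi<\omega_1$, are non-empty and pairwise disjoint. By minimality there are finite sets $F_\xi\subseteq G$ such that $F_\xi g$ meets $b_\xi$ for every $g\in G$. Let $s_\xi$ be the finite set of coordinates at which some member of $F_\xi$ is non-trivial. We may assume that the $s_\xi$ form a $\Delta$-system with root $s$. Then $F_\xi\subseteq P_\xi Q_\xi$, where $P_\xi$ and $Q_\xi$ are the projections of $F_\xi$ to the coordinates in $s$ and in $s_\xi\setminus s$ respectively. As $\Gamma$ is countable, we may also assume that all the $P_\xi$ equal one set $P$, and that all the $Q_\xi$ have the same size $k$.

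Take an integer $m>k|P|$. Choose $p\in P$ and $q_j\in Q_j$, for $j<m$, independently and uniformly at random, and let $g=pq_0\cdots q_{m-1}$. These factors commute. So for each $j$, whatever the values of the $q_l$ with $l\neq j$, at least one of the $k|P|$ values of $(p,q_j)$ gives $g\in b_j$. We obtain $m$ disjoint events, each of probability at least $1/(k|P|)$, which is impossible.
\end{claimproof}

The next claim uses a recursion on least names, as in the proof of \s{DC} in \cite{zapletal}.

\begin{claim}
$N\models\s{DC}_{<\kappa}$.
\end{claim}
\begin{claimproof}
Let $\lambda<\kappa$, and let $X$ and $R$ satisfy the hypothesis of \s{DC}$_\lambda$ in $N$. Take a name in $\HS$ for $X$. In $V$, enumerate the names occurring in it as $\langle\sigma_\zeta:\zeta<\theta\rangle$ in such a way that, for each $i<\kappa$, the indices of those fixed by $G_i$ form an initial segment $\theta_i$. Then $\theta=\bigcup_{i<\kappa}\theta_i$. Put $e(\zeta)=\sigma_\zeta^U$. The range of $e$ includes $X$, and each $e\res\theta_i$ is in $N$, as its canonical name is fixed by $G_i$.

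In $V[U]$, define $\zeta_\xi$ by recursion on $\xi<\lambda$, for as long as possible, to be the least $\zeta$ with $\langle e(\zeta_\nu):\nu<\xi\rangle\mathrel{R}e(\zeta)$. Suppose that $\xi\le\lambda$ and that $\zeta_\nu$ is defined for all $\nu<\xi$. By Claim \ref{ccc:claim}, $\kappa$ is regular in $V[U]$, so these ordinals all lie below a single $\theta_i$. The same recursion, carried out in $N$ with $e\res\theta_i$ in place of $e$, therefore produces the same first $\xi$ ordinals. Hence $\langle e(\zeta_\nu):\nu<\xi\rangle\in N$. If $\xi<\lambda$, the hypothesis on $R$ now shows that $\zeta_\xi$ is defined. If $\xi=\lambda$, we have the required sequence.
\end{claimproof}

We now build $L$. For $\gamma\in\Gamma\setminus\{1\}$, left multiplication by $\gamma$ has no fixed points, so $\Gamma$ can be partitioned into three sets $T$, each with $\gamma T\cap T=\emptyset$. Choose such a partition for every $\gamma\ne1$, and list all of the parts as $\langle T_n:n<\omega\rangle$. For $i<\kappa$, $\gamma\in\Gamma$, $n<\omega$ and $q\in\Q$, set
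\begin{align*}
b_{i,\gamma,n}&\coloneqq r(\{g\in G:g(i)\in\gamma T_n\}),\\
\dot x_{i,\gamma}&\coloneqq\{(b_{i,\gamma,n},\check n):n<\omega,\ b_{i,\gamma,n}\neq\emptyset\},\\
\dot a_{i,q}&\coloneqq\{\dot x_{i,\gamma}:\gamma(0)=q\}^\bullet.
\end{align*}
For $g\in G$ we have $gb_{i,\gamma,n}=b_{i,g(i)\gamma,n}$, and so
\[g\dot x_{i,\gamma}=\dot x_{i,g(i)\gamma}\qquad\text{and}\qquad g\dot a_{i,q}=\dot a_{i,g(i)(q)}.\]
In particular these names are fixed by $G_{i+1}$ and belong to $\HS$. Write $x_{i,\gamma}$ and $a_{i,q}$ for their values.

\begin{claim}\label{distinct:claim}
The reals $x_{i,\gamma}$ are pairwise distinct.
\end{claim}
\begin{claimproof}
First let $\gamma\neq\delta$. As $T_n$ runs through the three parts chosen for $\gamma^{-1}\delta$, the sets $b_{i,\gamma,n}$ cover $G$, so one of them is in $U$. For this $n$ we have $\gamma T_n\cap\delta T_n=\emptyset$, so $b_{i,\delta,n}\notin U$. Thus $n\in x_{i,\gamma}\setminus x_{i,\delta}$.

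Now suppose that $i\neq j$ and $b=\bv{\dot x_{i,\gamma}=\dot x_{j,\delta}}$ is non-empty. Take a finite $F$ with $Fb=G$. For each $g\in\Gamma_i$ we have $gFb=G$, so there is $f\in F$ with $gfb\in U$, that is, with
\[x_{i,g(i)f(i)\gamma}=x_{j,f(j)\delta}.\]
As $\Gamma_i$ is infinite, two distinct $g$ give the same $f$, contrary to the first paragraph.
\end{claimproof}

So the $a_{i,q}$ are pairwise disjoint non-empty sets of reals. Let $L$ be the set of all $a_{i,q}$, ordered according to the lexicographic order on the pairs $(i,q)$. The canonical names for $L$ and its order are fixed by $G$, so $\langle L,<\rangle\in N$. For each $i$, the maps $\gamma\mapsto x_{i,\gamma}$ and $q\mapsto a_{i,q}$ have canonical names fixed by $G_{i+1}$. Hence, in $N$, each $a_{i,q}$ is countable, and $L_i\coloneqq\{a_{i,q}:q\in\Q\}$ is a convex subset of $L$ isomorphic to $\Q$.

It remains to verify property 2. The following claim rests on the use of Ramsey's theorem by which Pestov \cite{pestov} proved that $\operatorname{Aut}(\Q,<)$ is extremely amenable.

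\begin{claim}\label{ramsey:claim}
Let $i<\kappa$, let $b\in\B$, and let $E\subseteq\Q$ be finite. If $b$ is fixed by every element of $\Gamma_i$ which fixes $E$ pointwise, then $b$ is fixed by all of $\Gamma_i$.
\end{claim}
\begin{claimproof}
Suppose that $\delta\in\Gamma_i$ and that $d\coloneqq b\mathbin{\triangle}\delta b$ is non-empty. By minimality we can write
\[G=\bigcup_{j<m}k_j\gamma_jd,\]
where $\gamma_j\in\Gamma_i$ and $k_j(i)=1$, so that $k_j$ commutes with $\Gamma_i$. For $\gamma\in\Gamma_i$, the element $\gamma b$ depends only on $\gamma\res E$, and thus only on the set $\gamma[E]$. We may therefore colour the $|E|$-element subsets of $\Q$ with finitely many colours by
\[c(\gamma[E])\coloneqq\{j<m:1_G\in k_j\gamma b\}.\]
By Ramsey's theorem there is an infinite $Z\subseteq\Q$ homogeneous for $c$. Choose $\gamma\in\Gamma_i$ which maps the finite set $\bigcup_{j<m}(\gamma_j[E]\cup\gamma_j\delta[E])$ into $Z$. Then for each $j<m$,
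\[1_G\in k_j\gamma\gamma_jb\iff1_G\in k_j\gamma\gamma_j\delta b,\]
so $1_G\notin k_j\gamma\gamma_jd=\gamma k_j\gamma_jd$. But then $\gamma^{-1}$ belongs to none of the sets $k_j\gamma_jd$, a contradiction.
\end{claimproof}

Let $R\subseteq\lambda\times L^{<\omega}$ be a structure in $N$, and take $i<\kappa$ and a name $\dot R$ for it which is fixed by $G_i$. For a finite sequence $t$ from $\kappa\times\Q$, let $\dot a_t$ be the canonical name for the corresponding sequence $a_t$ from $L$, and for $\xi<\lambda$ put
\[v(\xi,t)\coloneqq\bv{(\check\xi,\dot a_t)\in\dot R}.\]
Since $\Gamma_i\le G_i$, each $\gamma\in\Gamma_i$ satisfies $\gamma v(\xi,t)=v(\xi,\gamma t)$, where $\gamma t$ is obtained by replacing every entry of the form $(i,q)$ by $(i,\gamma(q))$. So Claim \ref{ramsey:claim} applies to $v(\xi,t)$, with $E$ the set of those $q$ for which $(i,q)$ occurs in $t$. We conclude that
\[(\xi,a_t)\in R\iff(\xi,a_{\gamma t})\in R\]
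for all $\xi$, all $t$ and all $\gamma\in\Gamma_i$. Now let $\pi$ be an order-automorphism of $L_i$, extended by the identity to $L$. By the choice of $\Gamma$, for each $t$ there is $\gamma\in\Gamma_i$ with $\pi(a_t)=a_{\gamma t}$. Hence $\pi$ is an automorphism of $R$, and $J=L_i$ is as required. In particular, the automorphism $a_{i,q}\mapsto a_{i,q+1}$ of $L_i$ belongs to $N$, so $R$ is not rigid in $N$.
\end{proof}

\section{The existence of rigid relations}\label{existence:section}

We now turn to constructions of rigid relations. The first shows that a set as in Theorem \ref{main:thm} cannot consist of sets of ordinals. It extends the result of \cite[Theorem 4]{hp} on subsets of $\mathbb R\times\gamma$. Recall that the \emph{Kinna--Wagner Principle} \s{KWP}$_1$ asserts that for each set $X$ there are an ordinal $\alpha$ and an injection from $X$ to $\mathcal P(\alpha)$.

\begin{thm}\label{kw:thm}
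\s{(ZF)} Every set which injects into the power set of an ordinal carries a rigid binary relation. In particular,
\[\s{KWP}_1\implies\s{RR}.\]
\end{thm}
\begin{proof}
We arrange for a tree of partitions of the set to be recoverable from the relation, as its modular decomposition in the sense of Gallai \cite{gallai}.

We may assume that $\emptyset\ne X\subseteq{}^\alpha2$. If $Y\subseteq X$ has at least two elements, we \emph{halve} it by dividing its elements according to their value at the first coordinate where they do not all agree. If $|Y|=2$, the \emph{pieces} of $Y$ are its two halves. If $Y$ is larger, its three pieces are obtained by halving $Y$ and then halving the lexicographically first half which is not a singleton. We list the pieces in lexicographic order as $Y_0,Y_1$ or as $Y_0,Y_1,Y_2$.

Define partitions $\Pi_\beta$ of $X$, for $\beta\le\alpha$, as follows. Start with $\Pi_0=\{X\}$. At successor stages replace each cell which is not a singleton by its pieces, and at limit stages take the coarsest common refinement of the earlier partitions. By induction, two points in the same cell of $\Pi_\beta$ agree below $\beta$, so $\Pi_\alpha$ consists of singletons. Distinct $x,y\in X$ are first separated at a successor stage, so there is a unique cell $Y$ with $x\in Y_j$ and $y\in Y_k$ for some $j\neq k$. Put $x\mathrel{R}y$ iff $k=j+1$, and let $R$ be irreflexive. Thus the pieces of each cell form a directed path.

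Let $f$ be an automorphism of $\langle X,R\rangle$. We show by induction on $\beta$ that $f$ maps each cell of $\Pi_\beta$ onto itself; the case $\beta=\alpha$ says that $f$ is the identity. Limit stages and two-element cells are immediate, so suppose that $Y$ has three pieces and $f[Y]=Y$. Call $M\subseteq Y$ a \emph{module} if for all $x,y\in M$ and $z\in Y\setminus M$,
\[x\mathrel{R}z\iff y\mathrel{R}z\qquad\text{and}\qquad z\mathrel{R}x\iff z\mathrel{R}y.\]
Each piece is a module. If $x,y,z$ come from three different pieces, then at least one of these equivalences fails. So a module which meets two pieces includes the third, and then, by the same reasoning, it includes the first two as well. The pieces are therefore exactly the maximal proper modules of $Y$, and $f$ permutes them. A directed path is rigid, so $f$ maps each piece onto itself.
\end{proof}

Our last result separates the principles \s{RR}$_n$ from one another.

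\begin{thm}\label{arity:thm}
Each of the following is consistent with \s{ZF}:
\begin{enumerate}
\item for any given $n\ge2$, \s{RR}$_n$ holds, and some set carries no rigid structure whose relations all have arity less than $n$;
\item \s{RR}$_\omega$ holds, and some set carries no rigid structure whose relations have bounded arity.
\end{enumerate}
Moreover, in each case the Axiom of Choice for pairs can fail.
\end{thm}

In particular, \s{RR}$_{n+1}$ does not imply \s{RR}$_n$, and \s{RR}$_\omega$ does not imply \s{RR}$_{<\omega}$. The case $n=2$ shows that \s{RR} does not imply choice for pairs, which strengthens the consistency of $\s{RR}+\neg\s{O}$ obtained in \cite[Theorem 3]{ju} by means of a generic graph. We use a sequence of generic hypergraphs.

We first describe the model. Fix in $V$ a sequence $\langle n_i:i<\omega\rangle$ of integers $n_i\ge2$, and a set $I$ partitioned into countably infinite \emph{blocks} $I_i$. An \emph{edge} is an $n_i$-element subset of $I_i$, for some $i$. A condition is a finite partial function with values in $\omega$, defined on pairs $(s,k)$ where $s$ is an edge and $k<\omega$; conditions are ordered by reverse inclusion. Write $\|p\|$ for the union of the edges mentioned by $p$, and $p\res S$ for the part of $p$ which concerns edges included in $S$. Let $G$ be the group of permutations of $I$ which preserve each block, acting by $(\pi p)(\pi[s],k)=p(s,k)$. Let $\F$ be generated by the pointwise stabilisers $\fix(S)$ of finite sets $S\subseteq I$, and let $N\subseteq V[U]$ be the symmetric extension.

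Each edge $s$ receives a Cohen real $c_s\in\omega^\omega$, with canonical name $\dot c_s$. We call $c_s(0)$ the \emph{colour} of $s$. For $u\in I$, let $\dot a_u\coloneqq\{\dot c_s:u\in s\}^\bullet$, so that $\pi\dot a_u=\dot a_{\pi(u)}$. The $c_s$ are pairwise distinct, and hence so are the values $a_u$ of these names. For a finite sequence $t$ from $I$, write $a_t$ for the corresponding sequence. The set $A\coloneqq\{a_u:u\in I\}$, and the function sending $\{a_u:u\in s\}$ to the colour of $s$, have names in $\HS$ fixed by $G$.

Say that a finite set $S\subseteq I$ \emph{supports} $x\in N$ if $x$ has a name in $\HS$ fixed by $\fix(S)$. The next lemma is of a standard kind; compare \cite[Chapter 5]{jech} and \cite[Lemmas 12 and 14]{ju}.

\begin{lemma}\label{support:lemma}
Let $S\subseteq I$ be finite.
\begin{enumerate}
\item If $p\Vdash\varphi$ and the names in $\varphi$ are fixed by $\fix(S)$, then $p\res S\Vdash\varphi$.
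\item If $S$ and $S'$ both support $x$, then so does $S\cap S'$. Hence every $x\in N$ has a least support, $\supp(x)$.
\end{enumerate}
\end{lemma}
\begin{proof}
For part 1, given $q\le p\res S$, take $\pi\in\fix(S)$ moving $\|p\|\setminus S$ off $\|q\|$. Then $\pi p$ forces $\varphi$ and is compatible with $q$.

For part 2, it suffices to show that $S\setminus\{u\}$ supports $x$ whenever $u\in S\setminus S'$. Let $\sigma,\tau\in\HS$ be names for $x$ fixed by $\fix(S)$ and $\fix(S')$ respectively. By part 1, some $p\in U$ with $\|p\|\subseteq S\cup S'$ forces $\sigma=\tau$. Let $q=p\res S$. We claim that for $\pi\in\fix(S\setminus\{u\})$, every common extension $w$ of $q$ and $\pi q$ is compatible with a condition forcing $\sigma=\pi\sigma$.

This is trivial if $\pi(u)=u$. Otherwise $u'\coloneqq\pi(u)\notin S$. As $\pi q$ and $\pi\sigma$ depend only on $\pi\res S$, we may assume that $\pi$ is the transposition of $u$ and $u'$. Choose $\rho\in\fix(S)$ such that $Z\coloneqq\rho[S'\setminus S]$ is disjoint from $\|w\|\cup\{u'\}$. Neither $u$ nor $u'$ lies in $\rho[S']$, so $\pi\rho\tau=\rho\tau$. Hence
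\[\rho p\Vdash\sigma=\rho\tau\qquad\text{and}\qquad\pi\rho p\Vdash\pi\sigma=\rho\tau.\]
The parts of $\rho p$ and $\pi\rho p$ concerning edges disjoint from $Z$ are $q$ and $\pi q$, so each of these two conditions is compatible with $w$. An edge mentioned by both of them is included in $(S\setminus\{u\})\cup Z$ and so is fixed by $\pi$; they are therefore compatible with each other. Thus $w\cup\rho p\cup\pi\rho p$ is a condition, and it forces $\sigma=\pi\sigma$, proving the claim.

It follows that $(\pi\sigma)^U=x$ whenever $\pi\in\fix(S\setminus\{u\})$ and $\pi q\in U$. So the name $\{(\pi q,\pi\sigma):\pi\in\fix(S\setminus\{u\})\}$ has value $\{x\}$. It is fixed by $\fix(S\setminus\{u\})$, and Observation \ref{definable:obs} applies.
\end{proof}

\begin{lemma}\label{rigid:lemma}
For every $X\in N$ there is a sequence $\langle R_m:2\le m<\omega\rangle\in N$ of relations $R_m\subseteq X^m$ which forms a rigid structure in $N$. If $n_i\le m$ for all $i$, then $R_m$ alone is rigid in $N$.
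\end{lemma}
\begin{proof}
Let $E$ support $X$, let $H=\fix(E)$, and for $x\in X$ write $S_x\coloneqq\supp(x)\setminus E$. We begin by giving coordinates to the elements of $X$. Fix $\rho$ such that each $x\in X$ has a name in $\HS$ of name rank below $\rho$ which is fixed by $\fix(\supp(x))$. Consider the pairs $(\sigma,t)$ where $t$ is an injective finite sequence from $I\setminus E$, and $\sigma\in\HS$ has name rank below $\rho$ and is fixed by $\fix(E\cup\ran t)$. In $V$, enumerate these pairs by an ordinal $\theta$, in order of non-decreasing length of $t$. If $(\sigma,t)$ is the pair with index $\xi$, set
\[\varphi_\xi\coloneqq\{(a_{\pi t},(\pi\sigma)^U):\pi\in H\}.\]
This is a function, since $\pi t$ determines $\pi\sigma$, and the sequence $\langle\varphi_\xi:\xi<\theta\rangle$ has a canonical name fixed by $H$. For $x\in X$, let $\xi(x)$ be the least $\xi$ with $x\in\ran\varphi_\xi$, and let
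\[T(x)\coloneqq\{t:\varphi_{\xi(x)}(a_t)=x\}.\]
If $t\in T(x)$ then $E\cup\ran t$ supports $x$, so $S_x\subseteq\ran t$. By the minimality of $\xi(x)$, the length of $t$ is at most $|S_x|$. Hence every $t\in T(x)$ is an enumeration of $S_x$. Note also that if $\xi(x)=\xi(y)$, $t\in T(x)$ and $t'\in T(y)$, then $t$ and $t'$ have the same length, $t(j)$ and $t'(j)$ lie in the same block for each $j$, and $t=t'$ implies $x=y$.

Let $R_m(x_1,\dots,x_m)$ hold iff one of the following does:
\begin{enumerate}[(a)]
\item $\xi(x_1)<\xi(x_2)$ and $x_2=\dots=x_m$;
\item $\xi(x_1)=\dots=\xi(x_m)$, and there are $t_l\in T(x_l)$ with pairwise disjoint ranges such that, for each $j<|S_{x_1}|$, every edge included in $\{t_1(j),\dots,t_m(j)\}$ has colour $j+1$.
\end{enumerate}
On replacing each sequence $t$ by $a_t$, this becomes a definition from $X$, the sequence of the $\varphi_\xi$, and the colour function. So each $R_m$, and then the sequence of all of them, belongs to $N$ by Observation \ref{definable:obs}. As each $S_x$ is finite, both assertions of the lemma follow from the next claim.

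\begin{claim}
Let $f\in N$ be an automorphism of $\langle X,R_m\rangle$, and let $x\in X$ be such that $n_i\le m$ whenever $I_i$ meets $S_x$. Then $f(x)=x$.
\end{claim}
\begin{claimproof}
For $y,z\in X$ we have
\[\xi(y)<\xi(z)\iff R_m(y,z,\dots,z)\wedge\neg R_m(z,y,\dots,y).\]
Indeed, (b) is symmetric in its arguments, which deals with $m=2$; and if $m>2$ then (b) can hold of $(y,z,\dots,z)$ only when $S_z=\emptyset$, in which case $y=z$. So $f$ induces an order-automorphism of the set of ordinals $\{\xi(z):z\in X\}$, and therefore $\xi(f(z))=\xi(z)$ for all $z$.

Let $E'\supseteq E$ support $f$. For $z\in X$, the set $E'\cup\supp(f(z))$ supports $z$, by Observation \ref{definable:obs}. Since $S_z$ and $S_{f(z)}$ have the same size, it follows that
\begin{equation}\label{samesupport:eq}
S_z\cap E'=\emptyset\implies S_{f(z)}=S_z.
\end{equation}

Write $\xi=\xi(x)$, fix $t_1\in T(x)$, and let $Z_1=S_x\cup S_{f(x)}$. By Lemma \ref{support:lemma}, some $q\in U$ with $\|q\|\subseteq E\cup S_x$ forces that $\varphi_\xi(a_{t_1})$ is in $X$ and is not in the range of any $\varphi_\zeta$ with $\zeta<\xi$. Consider the conditions $w$ for which there are $\pi_2,\dots,\pi_m\in H$ such that, writing $t_l=\pi_lt_1$ and $Z_l=\ran t_l$ for $2\le l\le m$:
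\begin{enumerate}
\item $Z_2,\dots,Z_m$ are disjoint from each other and from $Z_1\cup E'$;
\item $w\le\pi_lq$ for $2\le l\le m$;
\item if an edge $s\subseteq Z_1\cup\dots\cup Z_m$ is \emph{transversal}, meaning that it has at most one point in each $Z_l$, then $w$ gives it colour $j+1$ if $s\subseteq\{t_1(j),\dots,t_m(j)\}$, and colour $0$ if there is no such $j$.
\end{enumerate}
These conditions form a set in $V$ which is dense below $q$. To see this, given $w_0\le q$, choose the $\pi_l$ so that condition 1 holds and $Z_2,\dots,Z_m$ also avoid $\|w_0\|$. Any two of the conditions $w_0,\pi_2q,\dots,\pi_mq$ overlap only in $q\res E$, so their union is a condition. It mentions no transversal edge, since every edge has at least two points. We can therefore extend it to satisfy condition 3.

Take such a $w$ in $U$, and let $z_l=\varphi_\xi(a_{t_l})$ for $2\le l\le m$. By condition 2 we have $z_l\in X$, $\xi(z_l)=\xi$ and $t_l\in T(z_l)$. By condition 3, $R_m(x,z_2,\dots,z_m)$ holds. Hence $R_m(f(x),f(z_2),\dots,f(z_m))$ holds, necessarily by (b); let $t'_1,\dots,t'_m$ witness this. Then $\ran t'_1\subseteq Z_1$, and $\ran t'_l=Z_l$ for $l\ge2$ by \eqref{samesupport:eq}.

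Fix $j<|S_x|$. The points $t'_1(j),\dots,t'_m(j)$ all lie in the block $I_i$ containing $t_1(j)$, and $n_i\le m$. So $\{t'_1(j),\dots,t'_{n_i}(j)\}$ is a transversal edge of colour $j+1$. By condition 3 it is included in $\{t_1(j),\dots,t_m(j)\}$, and comparing the points in $Z_1$ gives $t'_1(j)=t_1(j)$. Thus $t'_1=t_1$, and so $f(x)=x$.
\end{claimproof}
This completes the proof of the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{arity:thm}]
For part 1 take $n_i=n$ for all $i$, and for part 2 take $n_i=i+2$. By Lemma \ref{rigid:lemma}, $N$ satisfies \s{RR}$_n$ in the first case and \s{RR}$_\omega$ in the second.

Let $R\subseteq\lambda\times A^{<\omega}$ be a structure in $N$ whose arities are less than $n$ in the first case, and bounded in the second. Let $\dot R$ be a name for it fixed by $\fix(E)$, with $E$ finite. Choose $i$ such that $I_i\cap E=\emptyset$ and $n_i$ exceeds all of the arities, and let $\pi$ be the transposition of two points $u,v\in I_i$. If $(\xi,a_t)\in R$, then by Lemma \ref{support:lemma} this is forced by some $p\in U$ with $\|p\|\subseteq E\cup\ran t$. This set has fewer than $n_i$ points in $I_i$, so $p$ mentions no edge in $I_i$, and $\pi p=p$. Since also $\pi\dot R=\dot R$, we obtain $(\xi,a_{\pi t})\in R$. The transposition of $a_u$ and $a_v$, which belongs to $N$, is therefore an automorphism of $R$.

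Finally, suppose that $N$ contains a choice function on $[A]^2$, with a name $\dot h$ fixed by $\fix(E)$. Take distinct $u,v$ in a block disjoint from $E$, labelled so that $a_u$ is chosen from $\{a_u,a_v\}$. Some $p\in U$ with $\|p\|\subseteq E\cup\{u,v\}$ forces that $\dot h$ is a function making this choice. The only edge of that block which $p$ could mention is $\{u,v\}$, so the transposition of $u$ and $v$ fixes both $p$ and $\dot h$. Then $p$ also forces that $a_v$ is chosen, a contradiction.
\end{proof}

We remark that \s{O}, and hence \s{BPI}, fails in the models used for Theorem \ref{arity:thm}. We do not know whether the principles \s{RR}$_n$ for $n\ge2$ remain distinct over \s{ZF + BPI}.

\end{document}
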